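\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wole}{\preccurlyeq}
\newcommand{\woge}{\succcurlyeq}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Psup}{\overline{P}}
\newcommand{\Pinf}{\underline{P}}
\newcommand{\dotp}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\zero}{zero}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}
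\newcommand{\para}[1]{\medskip\noindent\framebox{\textsc{#1}}\quad}

\title{Intervals and faces of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first prove that the weak order on the symmetric group has $n!^{3/2}\mu^{n+o(n)}$ intervals for some constant~$\mu$, and obtain a similar statement for multichains of any fixed length. We then determine the limit shape of a uniformly random interval: the identity and the two endpoints asymptotically rank a planar Gaussian cloud along three directions at angle~$\pi/3$ from one to the next. We finally show that the facial weak order of any hyperplane arrangement or oriented matroid is a lattice as soon as its poset of regions is, as conjectured by A.~Dermenjian, C.~Hohlweg, T.~McConville and V.~Pilaud.
\end{abstract}

\maketitle

The \defn{weak order}~$\wole$ on the symmetric group~$\fS(n)$ compares permutations by containment of their inversion sets, where two values~$a<b$ form an \defn{inversion} of~$\sigma$ if~$b$ is written before~$a$. G.~Chatel, V.~Pilaud and V.~Pons~\cite{CPP} placed it inside a lattice on all posets on~$[n]$, where the elements, the intervals and the faces of the permutahedron appear as three families of posets. We address a basic question on each of the last two families. How many intervals are there, and what does a typical one look like? And, in an arbitrary hyperplane arrangement, do the faces form a lattice as soon as the elements do?

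Let~$N_k(n)$ be the number of multichains~$\sigma_1 \wole \dots \wole \sigma_k$ in~$\fS(n)$. Thus $N_2(n) = 1, 3, 17, 151, 1899, \dots$ counts the intervals, or equivalently the weak order interval posets of~\cite{CPP}. No formula is known for these numbers, in contrast with the intervals of the Tamari lattice. Our first result gives their asymptotics up to a subexponential factor.

\begin{theorem}
\label{thm:growth}
For any~$k \ge 2$, the limit $\mu_k = \lim_{n \to \infty} \big( N_k(n) / n!^{(k+1)/2} \big)^{1/n}$ exists, and~$0 < \mu_k < \infty$.
\end{theorem}

We have no closed form for~$\mu_k$. The shape of a random interval is nevertheless completely explicit. Let~$\Phi$ be the standard normal distribution function. Let~$(G_1, G_2, G_3)$ be the scalar products of a standard Gaussian vector of~$\R^2$ with three unit vectors of arguments~$\pi/3$, $2\pi/3$ and~$\pi$.

\begin{theorem}
\label{thm:shape}
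Let~$[\sigma, \tau]$ be a uniformly random interval of the weak order on~$\fS(n)$. For any continuous function~$\varphi : [0,1]^3 \to \R$ and any~$\varepsilon > 0$, the probability that
\[
\bigg| \frac{1}{n} \sum_{a \in [n]} \varphi \Big( \frac{a}{n}, \frac{\sigma^{-1}(a)}{n}, \frac{\tau^{-1}(a)}{n} \Big) - \mathbb{E} \, \varphi \big( \Phi(G_1), \Phi(G_2), \Phi(G_3) \big) \bigg| > \varepsilon
\]
decays exponentially with~$n$.
\end{theorem}

A.~Hammett and B.~Pittel~\cite{HP} studied the probability~$N_2(n)/n!^2$ that~$\sigma \wole \tau$ for two random permutations, and showed that it is exponentially small. Its logarithm is~$-(1/2+o(1)) \, n \log n$ by~\cite{BCHHLM}. It is also the probability that a random $3$-dimensional order is an antichain, for which the work of G.~Brightwell~\cite{Brightwell} and of B.~Gunby and D.~P\'alv\"olgyi~\cite{GP} gives upper and lower bounds differing by an exponential factor. To our knowledge, neither the existence of the constant nor a limit shape was known. Theorem~\ref{thm:shape} can be compared with the limit of random maximal chains, conjectured in~\cite{AHRV} and proved by D.~Dauvergne~\cite{Dauvergne}, where the rotating cloud follows the Archimedean measure instead of the Gaussian one. Our method follows the variational approach of~\cite{DZ, CKP}, and the appearance of Gaussian extremizers is in the spirit of~\cite{BL}.

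The weak order was extended to the faces of the permutahedron in~\cite{KLNPS}, to all finite Coxeter groups in~\cite{DHP}, and to all central hyperplane arrangements by A.~Dermenjian, C.~Hohlweg, T.~McConville and V.~Pilaud~\cite{DHMP}. The latter proved that this \defn{facial weak order} is a lattice for simplicial arrangements, and conjectured that it is a lattice whenever the poset of regions is. We prove their conjecture, with a formula for the join.

\begin{theorem}
\label{thm:faces}
For any central hyperplane arrangement, or more generally any simple oriented matroid, and any base region, the facial weak order is a lattice if and only if the poset of regions is a lattice.
\end{theorem}

The two parts of the paper are independent. The proofs of two technical claims of Part~\ref{part:intervals} are postponed to Appendix~\ref{sec:claims}.

\part{Intervals}
\label{part:intervals}

\section{Multichains as point configurations}
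\label{sec:configurations}

We fix~$k \ge 2$, and we set~$d = k+1$ and~$N(n) = N_k(n)$.

\subsection{Coherent sets}

Let~$\cC \subset \R^d$ be the set of vectors with at most one sign change once their zero entries are deleted. It is closed and stable under multiplication by any real number, but it is not convex. A vector lies in its interior if it has at most one sign change whatever signs are given to its zero entries.

\begin{definition}
A set~$\Gamma \subseteq \R^d$ is \defn{coherent} if~$x-y \in \cC$ for all~$x,y \in \Gamma$. For~$\eta > 0$, it is \defn{$\eta$-coherent} if~$\cC$ contains the ball of center~$x-y$ and radius~$\eta|x-y|$ for all~$x,y \in \Gamma$. A linear plane is \defn{strict} if it is $\eta$-coherent for some~$\eta > 0$. Two sets~$B, B'$ are \defn{compatible} if~$x-y \in \cC$ for all~$x \in B$ and~$y \in B'$.
\end{definition}

Consider $n$ points of~$\R^d$ with no tie in any coordinate. Label them by~$[n]$ in increasing order of their first coordinate, and let~$\sigma_j$ list the labels in increasing order of the $(j+1)$st coordinate. The points form a coherent set if and only if each inversion of~$\sigma_j$ is an inversion of~$\sigma_{j+1}$ for all~$j$, that is, if and only if~$\sigma_1 \wole \dots \wole \sigma_k$.

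For~$j \in [d]$, let~$e_j \in \R^2$ be the unit vector of argument~$j\pi/d$. Consider the plane
\[
\Pi = \big\{ (\dotp{p}{e_1}, \dots, \dotp{p}{e_d}) \;\big|\; p \in \R^2 \big\} \subset \R^d,
\]
and let~$\pr$ be the orthogonal projection on~$\Pi$. We fix orthonormal bases of~$\Pi$ and~$\Pi^\perp$. A \defn{square} is a closed square of~$\Pi$ with sides parallel to the axes. We write~$|Q|$ for the area of~$Q \subseteq \Pi$, and~$B^\varepsilon$ for the closed $\varepsilon$-neighborhood of a set~$B$.

\begin{lemma}
\label{lem:cone}
\begin{enumerate}[(i)]
\item There is a constant~$K$ such that~$|v| \le K |\pr(v)|$ for all~$v \in \cC$.
\item The plane~$\Pi$ is strict.
\item There are invertible linear maps~$T$, arbitrarily close to the identity, for which some~$\eta > 0$ makes the image under~$T$ of every coherent set $\eta$-coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors~$e_1, \dots, e_d$ lie in an open half-plane and are sorted by argument. Hence any sequence of nonzero signs with at most one change is the sign sequence of a vector of~$\Pi$. No nonzero vector of~$\cC$ is therefore orthogonal to~$\Pi$, and (i) follows by compactness. For the same reason, the nonzero vectors of~$\Pi$ are interior to~$\cC$, which gives~(ii).

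For~$0 < y < 1$, the matrix~$T = (y^{(i-j)^2})_{i,j \in [d]}$ is a Vandermonde matrix with rescaled rows and columns, and all its minors are positive. It tends to the identity as~$y \to 0$. We use the variation diminishing theorem of F.~Gantmacher and M.~Krein~\cite[Chap.~3]{Pinkus}: for such a matrix and~$v \ne 0$, whatever signs are given to the zero entries of~$Tv$, it has no more sign changes than~$v$ with its zero entries deleted. Thus~$T$ sends~$\cC \ssm \{0\}$ to the interior of~$\cC$, and (iii) follows by compactness.
\end{proof}

By~(i), any coherent set is contained in the graph of a map~$\Pi \to \Pi^\perp$ whose coordinates are $K$-Lipschitz, since real Lipschitz functions extend with the same constant.

\subsection{Partition function and pressure}

For a finite absolutely continuous measure~$\nu$ on~$\R^d$, define
\[
z_n(\nu) = \frac{1}{n!} \, \nu^{\otimes n} \big\{ (x_1, \dots, x_n) \;\big|\; \{x_1, \dots, x_n\} \text{ is coherent} \big\}
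\qquad\text{and}\qquad
Z(\nu) = \sum_{n \ge 0} z_n(\nu).
\]

\begin{lemma}
\label{lem:partition}
\begin{enumerate}[(i)]
\item $Z(\nu)$ increases with~$\nu$ and is at most~$e^{\nu(\R^d)}$.
\item $Z(\nu+\nu') \le Z(\nu) Z(\nu')$, with equality if~$\nu$ and~$\nu'$ are carried by compatible sets.
\item $Z(\nu) \le Z(T_*\nu)$ for any invertible affine map~$T$ whose linear part sends~$\cC$ into~$\cC$.
\item If~$\nu$ is a product of $d$ measures on~$\R$ and has total mass~$t$, then~$z_n(\nu) = N(n) \, t^n / n!^d$. We then write~$F(t)$ for~$Z(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points~(i) and~(iii) are immediate. For~(ii), expand~$(\nu+\nu')^{\otimes n}$ and use that subsets of coherent sets are coherent. Under a product probability measure, the $d$ coordinates rank the $n$ points in independent uniform orders. Exactly~$n! \, N(n)$ of the~$n!^d$ outcomes are coherent, whence~(iv).
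\end{proof}

For a bounded Borel set~$B$, we write~$Z(B)$ when~$\nu$ is the Lebesgue measure on~$B$. By~(iii), multiplying this measure by~$a > 0$ gives the value~$Z(a^{1/d} B)$. The upper and lower \defn{pressures} of~$B$ are
\[
\Psup(B) = \limsup_{\lambda \to \infty} \lambda^{-2} \log Z(\lambda B)
\qquad\text{and}\qquad
\Pinf(B) = \liminf_{\lambda \to \infty} \lambda^{-2} \log Z(\lambda B).
\]
Both are monotone, invariant by translation, and multiplied by~$r^2$ when~$B$ is dilated by~$r$. By Lemma~\ref{lem:partition}, $\Psup$ is subadditive, $\Pinf$ is superadditive on disjoint compatible sets, and
\begin{equation}
\label{eq:linear}
\Psup(B) \le |\det T|^{-2/d} \, \Psup(TB) \qquad \text{for any invertible linear map~$T$ with~$T\cC \subseteq \cC$.}
\end{equation}

\begin{lemma}
\label{lem:apriori}
There is a constant~$c_0$ such that~$\Psup(B) \le c_0 |Q|$ for any square~$Q$ and any bounded set~$B$ with~$\pr(B) \subseteq Q$.
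\end{lemma}

\begin{proof}
Cover~$\lambda Q$ by a grid of~$m = (1+o(1)) \lambda^2 |Q|$ unit squares. A nonempty coherent subset of~$\lambda B$ lies on the graph of a map with $K$-Lipschitz coordinates, which is~$O(\lambda)$ on this grid. Record the integer parts of the $d-2$ coordinates of this map at the centers of the unit squares. These differ by at most~$K+1$ between adjacent squares, so there are at most~$O(\lambda^{d-2}) (2K+3)^{(d-2)m}$ records. All sets with a given record lie in a common region of volume at most~$(2K+1)^{d-2} m$. We conclude by summing the bound of Lemma~\ref{lem:partition}\,(i) over these regions.
\end{proof}

\section{The growth constant}
\label{sec:growth}

To prove Theorem~\ref{thm:growth}, we show that~$\Psup$ and~$\Pinf$ agree on the unit cube. We first compare them near a plane, and then reduce to this situation.

\subsection{Slabs}

Let~$V$ be a strict plane, $Q$ a square and~$w > 0$. A \defn{slab} of direction~$V$, base~$Q$ and width~$w$ is a set of the form
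\[
\big\{ x+q \;\big|\; x \in x_0+V, \; \pr(x) \in Q, \; q \in \Pi^\perp, \; |q| \le w \big\}
\]
for some~$x_0 \in \R^d$. Up to translation, it only depends on~$V$, $w$ and the side~$r$ of~$Q$, and we denote it by~$S(V,r,w)$. The \defn{surface pressure} of~$V$ is
\[
s(V) = \inf_{w > 0} \Psup \big( S(V,1,w) \big).
\]

\begin{lemma}
\label{lem:slab}
If the plane~$V$ is $\eta$-coherent, then~$0 < s(V) \le c_0$, and for all~$r, w > 0$,
\[
s(V) \, r^2 \le \Pinf \big( S(V,r,w) \big) \le \Psup \big( S(V,r,w) \big) \le s(V) \, (r + 2w/\eta)^2.
\]
\end{lemma}

\begin{proof}
Let~$S = S(V,r,w)$, $S' = S(V,1,w')$ and~$\ell = r+2w/\eta$, and fix~$\lambda_0 > 0$. Translate~$\lambda_0 S$ by the vectors of~$V$ which project on the square lattice of mesh~$\lambda_0 \ell$. The difference between points of two distinct translates has the form~$v+q$ with~$v \in V$, $|v| \ge 2\lambda_0 w/\eta$ and~$|q| \le 2\lambda_0 w$. It thus belongs to~$\cC$, so that the translates are pairwise compatible. As~$\lambda \to \infty$, the slab~$\lambda S'$ contains~$(1-o(1)) \lambda^2 / (\lambda_0 \ell)^2$ of them, up to a global translation. Hence
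\[
\Pinf(S') \ge \frac{\log Z(\lambda_0 S)}{\lambda_0^2 \, \ell^2}.
\]
The right hand side is positive and independent of~$w'$, so~$s(V) > 0$. Letting~$\lambda_0 \to \infty$ gives $\Psup(S) \le \ell^2 \, \Pinf(S')$. Taking the infimum over~$w'$ yields the upper bound. Taking~$r = 1$ and~$w \to 0$ yields~$s(V) \le \Pinf(S')$, and thus the lower bound by dilation. Finally, $s(V) \le c_0$ by Lemma~\ref{lem:apriori}.
\end{proof}

\subsection{Approximation by slabs}

A \defn{patchwork} is a finite family of pairwise compatible slabs with pairwise disjoint bases. Its \defn{value} is~$\sum_i s(V_i) |Q_i|$, where the~$V_i$ are the directions and the~$Q_i$ are the bases. By Lemma~\ref{lem:slab}, this value is a lower bound for~$\Pinf$ on any set containing the patchwork. Patchworks also control~$\Psup$.

\begin{proposition}
\label{prop:patchwork}
For any compact set~$B \subset \R^d$ and any~$\theta > 0$, there is a patchwork contained in~$B^\theta$ of value at least~$\Psup(B) - \theta$.
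\end{proposition}

\begin{proof}
We rely on the following local statement, proved in Appendix~\ref{subsec:claimLocal}.

\begin{claim}
\label{claim:local}
Let~$\eta, \theta > 0$ and let~$\Gamma$ be a compact $\eta$-coherent set. There are~$\varepsilon > 0$ and a patchwork contained in~$\Gamma^\theta$ of value at least~$\Psup(\Gamma^\varepsilon) - \theta$.
\end{claim}

\noindent
Since~$\Psup(B)$ is finite, we can choose~$T$ as in Lemma~\ref{lem:cone}\,(iii) such that~$TB \subseteq B^{\theta/2}$ and $|\det T|^{2/d} \, \Psup(B) \ge \Psup(B) - \theta/2$. Let~$\Gamma \subseteq B$ be a nonempty compact coherent set. We apply Claim~\ref{claim:local} to~$T\Gamma$ and~$\theta/2$, and then use~\eqref{eq:linear}. We obtain~$\varepsilon(\Gamma) > 0$ and a patchwork contained in~$B^\theta$ of value at least
\[
|\det T|^{2/d} \, \Psup \big( \Gamma^{\varepsilon(\Gamma)} \big) - \theta/2.
\]
As~$\cC$ is closed, the nonempty compact coherent subsets of~$B$ form a compact space for the Hausdorff distance. There are thus finitely many~$\Gamma_j$ such that any finite coherent subset of~$B$ lies in one of the sets~$B_j = \Gamma_j^{\varepsilon(\Gamma_j)}$. Then~$Z(\lambda B) \le \sum_j Z(\lambda B_j)$, so that~$\Psup(B) \le \Psup(B_j)$ for some~$j$. The patchwork of this~$\Gamma_j$ has the required value.
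\end{proof}

\begin{corollary}
\label{coro:kappa}
There is a constant~$0 < \kappa < \infty$ such that~$\log F(t) \sim \kappa \, t^{2/d}$ as~$t \to \infty$.
\end{corollary}

\begin{proof}
For~$B = [0,1]^d$, we have~$Z(\lambda B) = F(\lambda^d)$. Proposition~\ref{prop:patchwork} gives
\[
\Psup(B) - \theta \le \Pinf(B^\theta) \le (1+2\theta)^2 \, \Pinf(B)
\]
for all~$\theta > 0$, so that~$\Psup(B) = \Pinf(B)$. This number is finite by Lemma~\ref{lem:apriori}, and positive since~$B$ contains a slab.
\end{proof}

\subsection{Back to multichains}

It remains to extract the coefficients of~$F$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Set~$b_n = N(n)/n!^{d/2}$, $\alpha = 2\kappa/d$ and~$t_n = (n/\alpha)^{d/2}$. We show that
\begin{equation}
\label{eq:mu}
\mu_k = \alpha^{d/2}.
\end{equation}
We have~$F(t) = \sum_m b_m t^m / m!^{d/2}$ and~$\log F(t_n) = dn/2 + o(n)$. Keeping only the term~$m = n$ and using Stirling's formula gives~$b_n \le \alpha^{dn/2} e^{o(n)}$.

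For the lower bound, let~$\xi_n$ be a random integer equal to~$m$ with probability proportional to~$b_m t_n^m / m!^{d/2}$. For any fixed~$u \in \R$, Corollary~\ref{coro:kappa} gives
\[
\frac{1}{n} \log \mathbb{E} \, e^{u \xi_n} = \frac{1}{n} \log \frac{F(e^u t_n)}{F(t_n)} \longrightarrow \frac{d}{2} \big( e^{2u/d} - 1 \big) = u + O(u^2).
\]
By Markov's inequality, $\xi_n/n \to 1$ in probability. Hence~$\xi_n$ takes some value~$m(n) = n+o(n)$ with probability~$e^{-o(n)}$, and Stirling's formula gives~$b_{m(n)} \ge \alpha^{dn/2} e^{-o(n)}$. We fill the gaps in this sequence with the following claim, proved in Appendix~\ref{subsec:claimGaps}.

\begin{claim}
\label{claim:gaps}
There is~$c > 0$ such that~$b_n \ge b_m \, c^{n-m} \binom{n}{m}^{-d/2}$ for all~$m \le n$.
\end{claim}

\noindent
We apply it with~$m = m(\lfloor (1-\varepsilon) n \rfloor)$, and let first~$n \to \infty$ and then~$\varepsilon \to 0$. This shows that~$\liminf b_n^{1/n} \ge \alpha^{d/2}$.
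\end{proof}

\begin{remark}
A.~Sidorenko's inequality~\cite{Sidorenko} states that~$|[e,\sigma]| \cdot |[\sigma,w_\circ]| \ge n!$ for all~$\sigma \in \fS(n)$, where~$e$ and~$w_\circ$ are the minimal and maximal permutations. Summing $|[e,\sigma]| + |[\sigma,w_\circ]| \ge 2\sqrt{n!}$ over~$\sigma$ gives~$N_2(n) \ge n!^{3/2}$, so that~$\mu_2 \ge 1$.
\end{remark}

\section{The shape of a random interval}
\label{sec:shape}

We now assume that~$k = 2$. Thus~$d = 3$ and~$\Pi$ is the plane~$x_1 - x_2 + x_3 = 0$. We set~$s_0 = s(\Pi)$.

\subsection{The best direction}

In dimension~$3$, all strict planes are equivalent under rescaling of the coordinates. This allows us to compare their surface pressures without computing them.

\begin{lemma}
\label{lem:best}
We have~$s(V) \le s_0$ for any strict plane~$V$.
\end{lemma}

\begin{proof}
No nonzero vector with~$x_1 \ge 0$, $x_2 \le 0$ and~$x_3 \ge 0$ is interior to~$\cC$, so~$V$ contains no such vector. It therefore has an equation~$ax_1 - bx_2 + cx_3 = 0$ with~$a,b,c > 0$, and we can assume that~$abc = 1$. The map~$D = \operatorname{diag}(a,b,c)$ has determinant~$1$, preserves~$\cC$, and sends~$V$ to~$\Pi$.

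The part of~$V$ above a unit square projects on the $(x_1,x_2)$-plane with area~$\sqrt{3} \, c/(a+b+c)$. Its image under~$D$ is thus a parallelogram of~$\Pi$ of area~$3/(a+b+c)$, which is at most~$1$ by the inequality of arithmetic and geometric means. Cover this parallelogram by the interiors of finitely many squares, of sides~$r_j$ with~$\sum_j r_j^2 \le 1+\theta$. For any~$w > 0$, the slabs of width~$w$ around~$\Pi$ based on these squares cover~$D \, S(V,1,w')$ for~$w'$ small enough. By~\eqref{eq:linear}, we get~$s(V) \le \sum_j \Psup(S(\Pi,r_j,w))$. Letting~$w \to 0$ in Lemma~\ref{lem:slab} gives~$s(V) \le (1+\theta) s_0$ for all~$\theta > 0$.
\end{proof}

\begin{corollary}
\label{coro:column}
We have~$\Psup(B) \le s_0 |\pr(B)|$ for any compact set~$B \subset \R^3$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:patchwork} and Lemma~\ref{lem:best}, $\Psup(B) \le \theta + s_0 |\pr(B^\theta)|$ for all~$\theta > 0$.
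\end{proof}

\subsection{Gaussian coordinates}

By Lemma~\ref{lem:partition}\,(iv), we are free to choose the product measure. We take the standard Gaussian density~$\gamma$ on~$\R^3$. On each line orthogonal to~$\Pi$, it is maximal on~$\Pi$. The plane~$\Pi$ thus has both the best direction and the best density. Let~$\rho$ be the probability measure on~$\Pi$ with density
\[
\frac{2}{3} \, \gamma(p)^{2/3} = \frac{1}{3\pi} \, e^{-|p|^2/3}.
\]
It is the law of~$(G_1,G_2,G_3)$, since both are rotation invariant Gaussian measures on~$\Pi$ whose coordinates have variance~$1$.

\begin{proposition}
\label{prop:gaussian}
For any bounded $1$-Lipschitz function~$f : \R^3 \to \R$ and any~$u \in \R$,
\[
\limsup_{t \to \infty} \, t^{-2/3} \log Z(t \, e^{uf} \gamma) \le \frac{3 s_0}{2} \int e^{(2uf + u^2)/3} \, d\rho.
\]
Moreover, $\kappa = 3s_0/2$, so that~$\mu_2 = s_0^{3/2}$.
\end{proposition}

\begin{proof}
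Let~$g = e^{uf} \gamma$. For~$p \in \Pi$ and~$q \in \Pi^\perp$, we have
\[
g(p+q) \le \gamma(p) \, e^{uf(p) + |u||q| - |q|^2/2} \le g^*(p), \qquad\text{where } g^*(p) = \gamma(p) \, e^{uf(p) + u^2/2}.
\]
We cut~$\R^3$ into pieces and bound the upper limit by the sum of their contributions, using Lemma~\ref{lem:partition}\,(ii). Fix~$R > 0$ and a square grid on~$\Pi$. By Corollary~\ref{coro:column}, the part of~$[-R,R]^3$ above a square~$Q$ of the grid contributes at most~$s_0 |Q| \max_Q (g^*)^{2/3}$. Refining the grid, we see that the cube~$[-R,R]^3$ contributes at most~$s_0 \int_\Pi (g^*)^{2/3}$, which is the announced bound. On each of the three sets~$\{|x_j| > R\}$, the density~$g$ is bounded by that of a product measure whose mass~$\delta_R$ tends to~$0$ as~$R \to \infty$. By Corollary~\ref{coro:kappa}, these sets contribute at most~$3 \kappa \, \delta_R^{2/3}$. This proves the inequality.

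For~$u = 0$, it reads~$\kappa \le 3s_0/2$. Conversely, take finitely many disjoint squares~$Q_i$. As~$\Pi$ is strict, the slabs~$S_i$ of width~$w$ around~$\Pi$ based on these squares are pairwise compatible for~$w$ small enough. Lemmas~\ref{lem:partition} and~\ref{lem:slab} give~$\kappa \ge s_0 \sum_i |Q_i| \min_{S_i} \gamma^{2/3}$. Letting~$w \to 0$ and taking the supremum over the families of squares, we get~$\kappa \ge s_0 \int_\Pi \gamma^{2/3} = 3s_0/2$. The value of~$\mu_2$ follows from~\eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let~$X_1, \dots, X_n$ be independent with density~$\gamma$, conditioned to form a coherent set. The interval~$[\sigma,\tau]$ that they define is uniformly distributed. Set~$t = (n/s_0)^{3/2}$. By Theorem~\ref{thm:growth} and Proposition~\ref{prop:gaussian}, we have~$t^n z_n(\gamma) = t^n N(n)/n!^3 = e^{3n/2 + o(n)}$. For~$f$ bounded and $1$-Lipschitz,
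\[
\mathbb{E} \, e^{u \sum_i f(X_i)} = \frac{z_n(e^{uf} \gamma)}{z_n(\gamma)} \le \frac{Z(t \, e^{uf} \gamma)}{t^n z_n(\gamma)}.
\]
Proposition~\ref{prop:gaussian} thus gives
\[
\limsup_{n \to \infty} \frac{1}{n} \log \mathbb{E} \, e^{u \sum_i f(X_i)} \le \frac{3}{2} \int \big( e^{(2uf+u^2)/3} - 1 \big) \, d\rho = u \int f \, d\rho + O(u^2).
\]
We apply Markov's inequality with a small~$u$ of each sign. For any~$\varepsilon > 0$, the average of the~$f(X_i)$ is within~$\varepsilon$ of~$\int f \, d\rho$, except with exponentially small probability. By uniform approximation, this extends to all bounded uniformly continuous functions~$f$.

The three marginals of~$\rho$ have the continuous distribution function~$\Phi$. Using finitely many test functions, we deduce that the three empirical distribution functions of the points~$X_i$ are uniformly within~$\varepsilon$ of~$\Phi$, except with exponentially small probability. In that case, if~$X_i = (x_1,x_2,x_3)$ has label~$a$, the triple~$(a, \sigma^{-1}(a), \tau^{-1}(a))/n$ is within~$\varepsilon$ of~$(\Phi(x_1), \Phi(x_2), \Phi(x_3))$ in each coordinate. We conclude by applying the previous paragraph to~$f(x) = \varphi(\Phi(x_1), \Phi(x_2), \Phi(x_3))$.
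\end{proof}

We finally translate this result to the weak order interval poset of~$[\sigma,\tau]$, where~$a$ is below~$b$ when~$a$ precedes~$b$ in both~$\sigma$ and~$\tau$.

\begin{corollary}
Fix~$m \ge 1$. In a uniformly random weak order interval poset on~$[n]$, the subposet induced by $m$ random elements converges in law to the poset on $m$ independent standard Gaussian points of~$\R^2$ ordered by a cone of aperture~$2\pi/3$. Moreover, the proportions of pairs inverted by~$\sigma$ and by~$\tau$ converge in probability to~$1/3$ and~$2/3$.
\end{corollary}

\begin{proof}
The limit measure has continuous marginals, so Theorem~\ref{thm:shape} determines the limit frequencies of all order patterns. The cone is~$\{p \in \R^2 \mid \dotp{p}{e_2} \ge 0 \text{ and } \dotp{p}{e_3} \ge 0\}$. Two directions at angle~$\beta$ rank two independent Gaussian points differently with probability~$\beta/\pi$.
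\end{proof}

\begin{remark}
For~$k \ge 3$, the diagonal matrices do not act transitively on the strict planes, and the proof of Lemma~\ref{lem:best} breaks down. We do not know whether long multichains still have a Gaussian limit shape.
\end{remark}

\part{Faces}
\label{part:faces}

\section{The facial weak order}
\label{sec:facial}

\subsection{Covectors}

We encode the faces of a central arrangement by their sign vectors. They form the set~$\cL \subseteq \{-,0,+\}^E$ of \defn{covectors} of a simple oriented matroid, and we work in this generality. The \defn{regions} are the covectors without zeros. We orient~$E$ so that the base region~$B$ is~$(-,\dots,-)$. We write~$\zero(X)$ for the set of zeros of~$X$. An element~$e \in E$ is a \defn{wall} of a region~$R$ if changing the sign of~$R(e)$ gives a region, denoted by~$R^e$. We only need the following standard facts~\cite[Sect.~4.1 \& 4.2]{BLSWZ}:
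\begin{itemize}
\item $\cL$ is stable by negation and by \defn{composition}, where~$X \circ Y$ is obtained from~$X$ by replacing its zeros by the corresponding entries of~$Y$.
\item (\defn{Elimination}) If~$X(e) = -Y(e) \ne 0$, there is a covector which vanishes at~$e$ and agrees with~$X$ wherever~$X$ and~$Y$ agree.
\item A region which agrees with a region~$R$ on all walls of~$R$ is equal to~$R$.
\end{itemize}

\begin{definition}[\cite{DHMP}]
The \defn{facial weak order}~$\wole$ is the componentwise order on~$\cL$, where ${-} < 0 < {+}$. The \defn{poset of regions} is its restriction to the regions.
\end{definition}

For~$X \in \cL$, consider the regions~$m_X = X \circ B$ and~$M_X = X \circ (-B)$. Then~$X \wole Y$ if and only if~$m_X \wole m_Y$ and~$M_X \wole M_Y$. For the braid arrangement, $m_X$ and~$M_X$ are the minimal and maximal linear extensions of the weak order face poset of~$X$, and we recover the order of~\cite{KLNPS, CPP}.

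\begin{lemma}
\label{lem:walls}
Let~$X \in \cL$ and~$e \in \zero(X)$. If~$e$ is a wall of a region~$R$ which is constant on~$\zero(X)$, then~$e$ is a wall of both~$m_X$ and~$M_X$.
\end{lemma}

\begin{proof}
The regions~$X \circ R^e$ and~$X \circ (-R^e)$ are obtained from~$m_X$ and~$M_X$, in some order, by changing the sign at~$e$.
\end{proof}

\begin{lemma}
\label{lem:local}
Let~$X, Y \in \cL$. If~$Y(e) \le 0$ for all walls~$e$ of~$m_X$ in~$\zero(X)$, then~$Y(e) \le 0$ for all~$e \in \zero(X)$.
\end{lemma}

\begin{proof}
The region~$X \circ Y \circ B$ agrees with~$m_X$ on all walls of~$m_X$, so it is equal to~$m_X$.
\end{proof}

\subsection{Joins}

Theorem~\ref{thm:faces} will follow from an explicit description of the join.

\begin{proposition}
\label{prop:join}
Assume that the poset of regions is a lattice, and let~$X, Y \in \cL$. Set~$m = m_X \vee m_Y$ and~$M = M_X \vee M_Y$, and let~$S$ be the set of walls of~$M$ on which~$m$ and~$M$ differ. Then~$X$ and~$Y$ have a join, namely the face of~$M$ which lies on the walls of~$S$ and on no other wall of~$M$.
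\end{proposition}

\begin{proof}
Since~$m \wole M$, we have~$m(e) = {-}$ and~$M(e) = {+}$ for all~$e \in S$. We proceed in three steps.

\para{The walls of~$S$ can be crossed separately}
Let~$e \in S$. As~$M^e \prec M$, one of~$M_X$ and~$M_Y$, say~$M_X$, is not below~$M^e$. Hence~$M_X(e) = {+}$, while~$m_X(e) \le m(e) = {-}$, so that~$X(e) = 0$. The region~$M \woge M_X$ is positive on~$\zero(X)$ and has~$e$ as a wall. By Lemma~\ref{lem:walls}, $e$ is a wall of~$m_X$. The region~$A_e = (m_X)^e$ then satisfies
\[
A_e(e) = {+} \qquad\text{and}\qquad A_e(f) \le m(f) \text{ for all } f \ne e.
\]
We deduce that
\begin{equation}
\label{eq:star}
\text{any region~$R \woge m$ which is positive on~$S$ satisfies~$R \woge M$.}
\end{equation}
Indeed, both~$R$ and~$M$ are above~$m$ and all the~$A_e$, and so is~$R \wedge M$. This region lies between~$m$ and~$M$ and is positive on~$S$. It thus agrees with~$M$ on all walls of~$M$, so that~$R \wedge M = M$.

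\para{The face exists and is an upper bound}
For~$I \subseteq S$, let~$R_I = m \vee \bigvee_{e \in I} A_e$. This region lies between~$m$ and~$M$, and is positive on~$I$. For~$f \in S \ssm I$, the region~$M^f$ is above~$m$ and above~$A_e$ for all~$e \in I$, so that~$R_I(f) = {-}$. The regions~$R_I$ thus take all possible nonzero signs on~$S$, and they all agree with~$M$ on the set~$E_0$ where~$m$ and~$M$ agree.

We now eliminate the elements of~$S$ one by one. By induction, for any~$S' \subseteq S$ and any choice of nonzero signs on~$S \ssm S'$, some covector has these signs, vanishes on~$S'$, and agrees with~$M$ on~$E_0$. For~$S' = S$, we obtain a covector~$J$ which vanishes on~$S$ and agrees with~$M$ on~$E_0$. All walls of~$M$ lie in~$S \cup E_0$, so~$J \circ M = M$. Hence~$J$ is a face of~$M$, lying on the walls of~$S$ and on no other wall. On~$\zero(J) \subseteq E \ssm E_0$, the region~$m$ is negative and~$M$ is positive. Therefore~$M_J = M$ and~$m_J \woge m$, which shows that~$J \woge X$ and~$J \woge Y$.

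\para{It is the least upper bound}
Let~$U \in \cL$ be above~$X$ and~$Y$. Then~$m_U \woge m$ and $M_U \woge M = M_J$. To prove that~$U \woge J$, it remains to check that~$J(f) \le 0$ for all~$f \in \zero(U)$. By Lemma~\ref{lem:local}, we can assume that~$f$ is a wall of~$m_U$. If~$f \in S$, then~$J(f) = 0$. Otherwise, $f$ is a wall of~$M_U$ by Lemma~\ref{lem:walls}, and the region~$R = (M_U)^f$ is positive on~$S$ and satisfies~$R \woge m_U \woge m$. By~\eqref{eq:star}, we get~$M(f) \le R(f) = {-}$, and thus~$J(f) \le 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
If the poset of regions is a lattice, joins exist in~$\cL$ by Proposition~\ref{prop:join}. So do meets, since~$X \mapsto -X$ reverses the order. Conversely, assume that~$\cL$ is a lattice, and let~$J$ be the join of two regions. Then~$m_J$ is also above these two regions and~$m_J \wole J$, so that~$J = m_J$ is a region. By symmetry, the regions form a sublattice of~$\cL$.
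\end{proof}

\begin{example}
For two ordered partitions of~$[n]$, let~$m$ be the join of their minimal linear extensions and~$M$ be the join of their maximal linear extensions. Their join is obtained from the word~$M$ by putting two consecutive letters in the same part exactly when they form an inversion of~$M$ but not of~$m$.
\end{example}

Combining Theorem~\ref{thm:faces} with the known criteria of~\cite{BEZ, Pilaud} for the poset of regions, we obtain the following statement.

\begin{corollary}
The facial weak order is a lattice for
\begin{enumerate}[(i)]
\item any arrangement of rank~$3$ with a simplicial base region,
\item any supersolvable arrangement with a canonical base region,
\item the graphical arrangement of any directed acyclic graph, based at its given orientation, such that the transitive reduction of every induced subgraph is a forest.
\end{enumerate}
\end{corollary}

\begin{remark}
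The proof uses neither simpliciality nor semidistributivity, the latter being central to E.~Hanson's facial order on torsion classes~\cite{Hanson}. It does use the labeling of the edges by hyperplanes. For nestohedra, P.-L.~Curien, B.~Delcroix-Oger and J.~Obradovi\'c~\cite{CDO} give an example where the flip order is a lattice while its extension to the faces is not.
\end{remark}

\begin{thebibliography}{BCH{\textsuperscript{+}}26}

\bibitem[AHRV07]{AHRV} O.~Angel, A.~E. Holroyd, D.~Romik, and B.~Vir\'ag. Random sorting networks. \emph{Adv. Math.}, 215, 2007.

\bibitem[BCH{\textsuperscript{+}}26]{BCHHLM} J.~Boretsky, A.~Cornejo, R.~Hodges, P.~Horn, N.~Lesnevich, and T.~McAllister. Preprint on comparability in Bruhat orders, 2026.

\bibitem[BEZ90]{BEZ} A.~Bj\"orner, P.~H. Edelman, and G.~M. Ziegler. Hyperplane arrangements with a lattice of regions. \emph{Discrete Comput. Geom.}, 5, 1990.

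\bibitem[BL76]{BL} H.~J. Brascamp and E.~H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.}, 20, 1976.

\bibitem[BLS{\textsuperscript{+}}99]{BLSWZ} A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler. \emph{Oriented matroids}. Cambridge University Press, second edition, 1999.

\bibitem[Bri92]{Brightwell} G.~Brightwell. Random $k$-dimensional orders: width and number of linear extensions. \emph{Order}, 9, 1992.

\bibitem[CDO26]{CDO} P.-L. Curien, B.~Delcroix-Oger, and J.~Obradovi\'c. Generalised flip order on the faces of nestohedra. Preprint, arXiv:2607.20132, 2026.

\bibitem[CKP01]{CKP} H.~Cohn, R.~Kenyon, and J.~Propp. A variational principle for domino tilings. \emph{J. Amer. Math. Soc.}, 14, 2001.

\bibitem[CPP19]{CPP} G.~Chatel, V.~Pilaud, and V.~Pons. The weak order on integer posets. \emph{Algebr. Comb.}, 2, 2019. arXiv:1701.07995.

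\bibitem[Dau22]{Dauvergne} D.~Dauvergne. The Archimedean limit of random sorting networks. \emph{J. Amer. Math. Soc.}, 35, 2022.

\bibitem[DHMP22]{DHMP} A.~Dermenjian, C.~Hohlweg, T.~McConville, and V.~Pilaud. The facial weak order on hyperplane arrangements. \emph{Discrete Comput. Geom.}, 67, 2022.

\bibitem[DHP18]{DHP} A.~Dermenjian, C.~Hohlweg, and V.~Pilaud. The facial weak order and its lattice quotients. \emph{Trans. Amer. Math. Soc.}, 370, 2018.

\bibitem[DZ95]{DZ} J.-D. Deuschel and O.~Zeitouni. Limiting curves for i.i.d. records. \emph{Ann. Probab.}, 23, 1995.

\bibitem[GP19]{GP} B.~Gunby and D.~P\'alv\"olgyi. Asymptotics of pattern avoidance in the Klazar set partition and permutation-tuple settings. \emph{European J. Combin.}, 82, 2019.

\bibitem[Han24]{Hanson} E.~J. Hanson. A facial order for torsion classes. \emph{Int. Math. Res. Not.}, 2024.

\bibitem[HP08]{HP} A.~Hammett and B.~Pittel. How often are two permutations comparable? \emph{Trans. Amer. Math. Soc.}, 360, 2008.

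\bibitem[KLN{\textsuperscript{+}}01]{KLNPS} D.~Krob, M.~Latapy, J.-C. Novelli, H.-D. Phan, and S.~Schwer. Pseudo-permutations I: first combinatorial and lattice properties. In \emph{FPSAC}, 2001.

\bibitem[Pil24]{Pilaud} V.~Pilaud. Acyclic reorientation lattices and their lattice quotients. \emph{Ann. Comb.}, 28, 2024.

\bibitem[Pin10]{Pinkus} A.~Pinkus. \emph{Totally positive matrices}. Cambridge University Press, 2010.

\bibitem[Sid91]{Sidorenko} A.~Sidorenko. Inequalities for the number of linear extensions. \emph{Order}, 8, 1991.

\end{thebibliography}

\appendix

\section{Proofs of the claims}
\label{sec:claims}

\subsection{The claim of Proposition~\ref{prop:patchwork}}
\label{subsec:claimLocal}

\begin{proof}[Proof of Claim~\ref{claim:local}]
The set~$\Gamma$ is the graph of a Lipschitz map~$h : \Pi \to \Pi^\perp$ above the compact set~$\Omega = \pr(\Gamma)$. Call~$p \in \Omega$ \defn{good} if it is a density point of~$\Omega$ at which~$h$ is differentiable. By the theorems of Lebesgue and Rademacher, almost all points of~$\Omega$ are good. For a good point~$p$, let~$V_p$ be the graph of the differential~$dh_p$. Every vector of~$V_p$ is a limit of rescaled differences of points of~$\Gamma$. Since~$\cC$ is closed, the plane~$V_p$ is $\eta$-coherent.

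Fix a small~$\delta > 0$. Any small enough square~$Q$ centered at a good point~$p$ has a side~$r \le \delta$ such that
\begin{enumerate}[(a)]
\item $|h(p') - h(p) - dh_p(p'-p)| \le \delta r$ for all~$p' \in Q$,
\item every point of~$Q$ is within distance~$\delta r$ of~$\Omega$.
\end{enumerate}
By Vitali's covering theorem, finitely many disjoint such squares~$Q_i$, with centers~$p_i$ and sides~$r_i$, cover~$\Omega$ up to a set of area less than~$\delta$. The points of~$\Omega$ which are interior to no~$Q_i$ form a compact set of area less than~$\delta$. We cover it by the interiors of finitely many extra squares of total area at most~$2\delta$.

Let~$R_i$ be the slab with base~$Q_i$ and width~$2\delta r_i$ around the tangent plane to the graph of~$h$ at~$p_i$. By~(a), every point of~$\Gamma$ is interior to some~$R_i$ or projects to the interior of an extra square. By compactness, the same holds for~$\Gamma^\varepsilon$ when~$\varepsilon$ is small. Setting~$\Sigma = \sum_i s(V_{p_i}) \, r_i^2$, Lemmas~\ref{lem:apriori} and~\ref{lem:slab} give
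\[
\Psup(\Gamma^\varepsilon) \le (1 + 4\delta/\eta)^2 \, \Sigma + 2 c_0 \delta.
\]

Let now~$S_i$ be the part of~$R_i$ above the square of center~$p_i$ and side~$(1-2\sqrt{\delta}) \, r_i$. By~(a) and~(b), every point of~$S_i$ is within distance~$c_1 \delta r_i$ of~$\Gamma$, where~$c_1$ only depends on the Lipschitz constant of~$h$. In particular, $S_i \subseteq \Gamma^\theta$ for small~$\delta$. Let~$x \in S_i$ and~$y \in S_j$ with~$i \ne j$, and let~$x'$ and~$y'$ be nearest points of~$\Gamma$. As~$Q_i$ and~$Q_j$ are disjoint, we have~$|x-y| \ge \sqrt{\delta} \, (r_i + r_j)$. Hence
\[
|(x-y) - (x'-y')| \le c_1 \delta (r_i + r_j) \le c_1 \sqrt{\delta} \, |x-y|.
\]
For small~$\delta$, this implies that the left hand side is at most~$\eta |x'-y'|$, so that~$x-y \in \cC$. The slabs~$S_i$ thus form a patchwork, of value~$(1-2\sqrt{\delta})^2 \, \Sigma$. Finally, $\Sigma \le c_0 |\pr(\Gamma^1)|$ is bounded independently of~$\delta$, so this value is at least~$\Psup(\Gamma^\varepsilon) - \theta$ when~$\delta$ is small enough.
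\end{proof}

\subsection{The claim of Theorem~\ref{thm:growth}}
\label{subsec:claimGaps}

\begin{proof}[Proof of Claim~\ref{claim:gaps}]
Shifted concatenation of permutations gives~$N(n) \ge N(m) N(n-m)$, that is, $b_n \ge b_m \, b_{n-m} \binom{n}{m}^{-d/2}$. It thus suffices to find~$c > 0$ with~$b_r \ge c^r$ for all~$r \ge 1$. Since~$\Pi$ is strict, the translates of the unit cube by a coarse enough square lattice of~$\Pi$ are disjoint and pairwise compatible. We can fit~$r$ of them in a cube of side~$c_2 \sqrt{r}$, where~$c_2$ is a constant. Choosing one point in each of these translates always gives a coherent set. By Lemma~\ref{lem:partition}\,(iv), we obtain~$N(r) (c_2 \sqrt{r})^{dr} / r!^d \ge 1$. As~$r! \ge (r/e)^r$, this gives~$b_r \ge (e c_2^2)^{-dr/2}$.
\end{proof}

\end{document}
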